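# The Pastur–Shubin formula for arbitrary ergodic metrics and at every energy

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lenz, Peyerimhoff and Veselić proved that the normalized Dirichlet eigenvalue counting functions of a random metric on an amenable covering manifold converge to the integrated density of states at its continuity points. They assumed uniform bounds on the metric, the gradient of its volume density and its Ricci curvature. We remove all these bounds, together with smoothness and completeness. We also find the Dirichlet and Neumann limits at the discontinuities, along a large class of Følner sequences and along a suitable sequence in every amenable group. This yields a necessary and sufficient condition for uniform convergence. Finally, we show by example that in this generality some condition on the Følner sequence is needed at a discontinuity.

## 1. Setting and results

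### 1.1 Setting

Let $X$ be a connected smooth $n$-manifold without boundary. Let an infinite amenable group $\Gamma$ act on $X$ freely, properly discontinuously and cocompactly, preserving a smooth metric $g_0$. Fix a relatively compact open set $F$ with null boundary, whose translates are disjoint and have closures covering $X$. For finite $I\subset\Gamma$ put
$$D(I)=\operatorname{int}\bigcup_{\gamma\in I}\gamma\overline F .$$
Write $\chi_I$ for the indicator of $D(I)$, and put $\chi_\gamma=\chi_{\{\gamma\}}$ and $\chi=\chi_e$. Disjoint sets $I$ give disjoint sets $D(I)$. Every compact set lies in some $D(I)$. Also $\overline{D(I)}\subset D(IK_0)$, where $K_0=\{\gamma:\gamma\overline F\cap\overline F\ne\emptyset\}$ is finite.

Let $\Gamma$ act ergodically on a probability space $(\Omega,\mathbb P)$, preserving $\mathbb P$. Our only standing hypothesis is the following.

**(H)** The Riemannian metric $g_\omega(x)$ and the potential $V_\omega(x)\ge0$ are jointly measurable in $(\omega,x)$, with $\gamma^*g_{\gamma\omega}=g_\omega$ and $V_{\gamma\omega}\circ\gamma=V_\omega$. Each $V_\omega$ is locally integrable. On each compact set, $g_\omega$ lies between two positive multiples of $g_0$, which may depend on $\omega$ and on the set.

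The last condition is automatic for continuous metrics.

We use real-valued functions and often suppress $\omega$. For open $U\subset X$ let
$$q(u)=\int_U\big(|du|_\omega^2+V_\omega u^2\big)\,d\mathrm{vol}_\omega .$$
This form is closed on $Q^{\rm N}(U)=\{u\in H^1_{\rm loc}(U):q(u)+\|u\|^2<\infty\}$. Let $Q^{\rm D}(U)$ be the form closure of $C_c^\infty(U)$. Let $H$ be the operator associated with $Q^{\rm D}(X)$, and let $H_I^{\rm D},H_I^{\rm N}$ be those associated with $Q^{\rm D}(D(I)),Q^{\rm N}(D(I))$. By Rellich's theorem, $H_I^{\rm D}$ has discrete spectrum. For $\sharp\in\{{\rm D},{\rm N}\}$ put
$$\nu^\sharp_<(I,\lambda)=\operatorname{rank}1_{(-\infty,\lambda)}(H_I^\sharp),\qquad \nu^\sharp_\le(I,\lambda)=\operatorname{rank}1_{(-\infty,\lambda]}(H_I^\sharp).$$

For a measurable equivariant family $A\ge0$ of bounded operators, put $\tau(A)=\mathbb E\operatorname{tr}(\chi A\chi)\in[0,\infty]$. Let $Z_\lambda$ be the projection onto the closed span of the compactly supported elements of $\ker(H-\lambda)$. Define
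$$N(\lambda)=\tau\big(1_{(-\infty,\lambda)}(H)\big),\qquad \overline N(\lambda)=\tau\big(1_{(-\infty,\lambda]}(H)\big),\qquad \kappa(\lambda)=\tau(Z_\lambda).$$
The function $N:\mathbb R\to[0,\infty]$ is the integrated density of states per cell. It is nondecreasing and left-continuous, and
$$N(\lambda)+\kappa(\lambda)\le\overline N(\lambda)\le N(\lambda+).$$
The last inequality is an equality if $N(\lambda+)<\infty$.

A sequence $(I_j)$ of nonempty finite sets is *Følner* if $|I_j\gamma\,\triangle\, I_j|=o(|I_j|)$ for every $\gamma$. It is *tempered* if $|\bigcup_{j<k}I_jI_k^{-1}|\le\beta|I_k|$ for some $\beta$ and all $k$. As in [LPV], an increasing tempered Følner sequence is called *admissible*. Lindenstrauss's theorem [Li] says that along a tempered Følner sequence
$$|I_j|^{-1}\sum_{\gamma\in I_j}\varphi(\gamma^{-1}\omega)\to\mathbb E\varphi\quad\text{a.s., for every }\varphi\in L^1(\Omega).\tag{1}$$
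Convergence in $L^1$ holds along every Følner sequence, by the mean ergodic theorem.

We normalize counting functions by $|I_j|$. If $v=\mathbb E\,\mathrm{vol}_\omega(F)<\infty$, then $\mathrm{vol}_\omega(D(I_j))/|I_j|\to v$ by (1). Normalizing by volume, as in [LPV], then just divides all limits by $v$.

### 1.2 Previous results

Adachi and Sunada [AS] treated periodic operators, and Peyerimhoff and Veselić [PV] treated random potentials. The main theorem of Lenz, Peyerimhoff and Veselić [LPV, Theorem 4] concerns smooth metrics that satisfy, uniformly in $\omega$:

- **(M2)** $C^{-1}g_0\le g_\omega\le Cg_0$;
- **(M3)** a bound on the gradient of $d\mathrm{vol}_0/d\mathrm{vol}_\omega$;
- **(M4)** a lower bound on the Ricci curvature.

It states that, along admissible sequences, almost surely $\nu^{\rm D}_<(I_j,\lambda)/|I_j|\to N(\lambda)$ at all continuity points of $N$. To my knowledge this is still the best result for random metrics. It is the one used in [LPPV] and [HM].

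The excluded energies do occur. Some periodic Laplacians on abelian covers have $L^2$ eigenfunctions, and hence a discontinuous $N$ ([KOS]; see [LPPV, Example 3.3]).

More is known in other settings.

- For periodic Laplacians, including those on forms, Dodziuk and Mathai [DM] proved independence of the boundary condition at continuity points.
- In Euclidean space, the superadditive ergodic theorem [AK] gives limits along cubes at each fixed energy [KM]. Independence of the boundary condition is proved in [DIM, HLMW], also for magnetic fields, which we do not consider.
- For discrete finite-range operators, eigenspaces are spanned by finitely supported eigenfunctions and convergence is uniform in the energy [LV]; see also [Ve]. That argument uses the finite rank of boundary perturbations, which fails on manifolds.

### 1.3 New results

The Neumann statements, and only those, use an additional hypothesis.

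**(B)** (i) $\mathbb E\,\nu^{\rm N}_\le(\{e\},M)<\infty$ for every $M$. (ii) Almost surely $Q^{\rm N}(X)=Q^{\rm D}(X)$.

Suppose $F$ is polyhedral, as in [LPV], and $C_\omega^{-1}g_0\le g_\omega\le C_\omega g_0$ on $F$. Comparing Rayleigh quotients and using Weyl's law on the simplices of $F$ gives
$$\nu^{\rm N}_\le(\{e\},M)\le\text{const}\cdot(1+C_\omega^{n+1}M)^{n/2}\qquad(M\ge0).$$
So (i) holds if $\mathbb E\,C_\omega^{n(n+1)/2}<\infty$. Condition (ii) holds, by the usual cutoff argument, if $g_\omega$ is smooth and complete, or if it dominates a positive multiple of $g_0$. In particular (M2) alone implies (B).

**Theorem A (no geometric bounds).** *Assume (H), and let $(I_j)$ be a tempered Følner sequence. Almost surely, for all $\lambda\in\mathbb R$,*
$$N(\lambda)\le\liminf_j\frac{\nu^{\rm D}_<(I_j,\lambda)}{|I_j|}\le\limsup_j\frac{\nu^{\rm D}_\le(I_j,\lambda)}{|I_j|}\le N(\lambda+).$$
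*Under (B), $N$ is finite and the same holds for the Neumann counting functions.*

Thus the Pastur–Shubin formula holds at every continuity point of $N:\mathbb R\to[0,\infty]$, without (M2), (M3), (M4), smoothness or completeness. For example, it holds for $e^{2\phi}g_0$ with $\phi$ any stationary ergodic continuous random field.

Call $(I_j)$ *exact* if almost surely, simultaneously for all $\lambda\in\mathbb R$,
$$\frac{\nu^{\rm D}_<(I_j,\lambda)}{|I_j|}\to N(\lambda),\qquad \frac{\nu^{\rm D}_\le(I_j,\lambda)}{|I_j|}\to N(\lambda)+\kappa(\lambda),\tag{2}$$
and, in case (B) holds, also
$$\frac{\nu^{\rm N}_<(I_j,\lambda)}{|I_j|}\to \overline N(\lambda)-\kappa(\lambda),\qquad \frac{\nu^{\rm N}_\le(I_j,\lambda)}{|I_j|}\to\overline N(\lambda).\tag{3}$$

Call $(I_j)$ *packable* if there is $\delta>0$ with the following property. For each $j$ there is a random set $A_j\subset\Gamma$ with left-invariant law, such that the sets $aI_j$, $a\in A_j$, are pairwise disjoint and $|I_j|\,\mathbb P(e\in A_j)\ge\delta$.

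**Theorem B (all energies).** *Assume (H).*

1. *Every packable tempered Følner sequence is exact.*
2. *An exact admissible sequence always exists. It may depend on the model, but not on $\omega$.*

To check packability, suppose that some $A\subset\Gamma$ gives disjoint translates $aI$ and satisfies $AJ=\Gamma$, with $J$ finite. The sets $A$ with these two properties form a compact invariant subset of $\{0,1\}^\Gamma$. By amenability it carries an invariant probability measure, and then $\mathbb P(e\in A)\ge1/|J|$. Hence the following sequences are packable.

- Sequences with $\sup_j|I_jI_j^{-1}|/|I_j|<\infty$: take a maximal packing and $J=I_jI_j^{-1}$. These include balls in groups of polynomial growth.
- Sequences of sets each of which tiles $\Gamma$: take $J=I_j$. Such Følner sequences exist, for instance, in all residually finite amenable groups [We], and every Følner sequence has a tempered subsequence [Li].

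**Corollary C (uniform convergence).** *Let $(I_j)$ be exact, $\Lambda>0$ and $N(\Lambda)<\infty$. Almost surely*
$$\lim_j\ \sup_{\lambda\le\Lambda}\left|\frac{\nu^{\rm D}_<(I_j,\lambda)}{|I_j|}-N(\lambda)\right|=\sup_{\lambda<\Lambda}\big(\overline N(\lambda)-N(\lambda)-\kappa(\lambda)\big).$$
*So convergence is uniform on $(-\infty,\Lambda]$ if and only if, for each $\lambda<\Lambda$, compactly supported eigenfunctions are almost surely dense in $\ker(H-\lambda)$. For smooth metrics and locally bounded potentials, this happens if and only if $N$ is continuous on $(-\infty,\Lambda)$.*

For the examples of [KOS], therefore, the Dirichlet and Neumann limits differ by the full jump of $N$, and the uniform convergence of the discrete theory fails.

Packability cannot be dropped from Theorem B(1).

**Theorem D.** *Let $X=\mathbb R^3$, $\Gamma=\mathbb Z^3$, $F=(0,1)^3$ and $V=0$. There are an ergodic family of smooth, complete, conformally flat metrics $g_\omega\le g_{\rm Eucl}$ and an admissible sequence $(I_j)$ such that*
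$$\overline N(1)\le3,\qquad\text{but}\qquad \nu^{\rm D}_<(I_j,1)/|I_j|\to\infty\quad\text{for every }\omega .$$

In this example $N(1+)=\infty$. I do not know whether (2) can fail at a finite jump, in particular under (M2)–(M4), along an admissible sequence that is not packable.

## 2. Preliminaries

### 2.1 Compact supports

If $u\in Q^{\rm N}(U)$ has compact support in $U$, then $u\in Q^{\rm D}(U')$ for every open $U'\supset\operatorname{supp}u$. To see this, truncate $u$ to make it bounded and then mollify. The potential term converges by dominated convergence.

Suppose also that $q(u,\varphi)=\lambda\langle u,\varphi\rangle$ for all $\varphi\in C_c^\infty(U)$. Then this holds for all $\varphi\in Q^{\rm N}(U')$, since we may multiply $\varphi$ by a cutoff in $C_c^\infty(U\cap U')$ equal to $1$ near $\operatorname{supp}u$. So a compactly supported eigenfunction is a Dirichlet and a Neumann eigenfunction on every open set containing its support.

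### 2.2 Measurability

Identify $L^2(\mathrm{vol}_\omega)$ with $L^2(\mathrm{vol}_0)$ by multiplying by the square root of the density. Extend bounded functions of $H_I^\sharp$ by zero to $L^2(X)$.

Each of our forms has a countable dense subset $\mathcal C$ of its domain that does not depend on $\omega$. In the Dirichlet case take a countable dense subset of $C_c^\infty$. In the Neumann case take the union over $k\in\mathbb N$ of countable $H^1$-dense subsets of $\{u\in H^1(D(I),g_0):|u|\le k\}$, and use truncation and dominated convergence. For the associated operator $A$,
$$\langle\psi,(A+1)^{-1}\psi\rangle=\sup_{u\in\mathcal C}\big(2\langle\psi,u\rangle-q(u)-\|u\|^2\big).$$
Hence the resolvents, and all bounded Borel functions of the operators, are measurable.

The projection onto the elements of $\ker(H-\lambda)$ that vanish outside $D(I)$ is
$$Z_{\lambda,I}=\operatorname*{s-lim}_{k\to\infty}\big(\chi_I1_{\{\lambda\}}(H)\big)^k.$$
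It increases to $Z_\lambda$ as $I\uparrow\Gamma$, so $Z_\lambda$ is measurable too.

### 2.3 Comparison of dimensions

An *extension* is a product $\Omega\times\Omega'$ with another probability-preserving $\Gamma$-space, carrying the product measure and the diagonal action. We keep the symbols $\mathbb P,\mathbb E,\tau$ on extensions. The next lemma is a standard property of von Neumann dimension.

**Lemma 1.** *Let $P,P'$ be measurable equivariant families of orthogonal projections on an extension. If $P'$ is injective on $\operatorname{ran}P$, then $\tau(P)\le\tau(P')$.*

*Proof.* Let $W=\operatorname*{s-lim}_{\varepsilon\downarrow0}P'P(PP'P+\varepsilon)^{-1/2}$ be the partial isometry in the polar decomposition of $P'P$. It is measurable and equivariant, with $W^*W=P$ and $WW^*\le P'$. By invariance of $\mathbb P$,
$$\tau(W^*W)=\sum_\gamma\mathbb E\|\chi_\gamma W\chi\|_{\rm HS}^2=\sum_\gamma\mathbb E\|\chi W\chi_{\gamma^{-1}}\|_{\rm HS}^2=\tau(WW^*).\qquad\square$$

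### 2.4 Invariant partitions

An *invariant partition* is a partition $\mathcal T$ of $\Gamma$ into finite sets that depends measurably and equivariantly on a point $\xi$ of an extension. Let $T_\gamma$ be the class of $\gamma$.

For $\varphi$ nonnegative or integrable we have the mass transport identity (cf. [BLPS])
$$\mathbb E\Big[\frac1{|T_e|}\sum_{\gamma\in T_e}\varphi(\gamma^{-1}\xi)\Big]=\mathbb E\varphi.\tag{4}$$
Indeed, substituting $\gamma\xi$ for $\xi$ turns the term indexed by $\gamma$ into $\mathbb E[\varphi\,1_{\{\gamma^{-1}\in T_e\}}/|T_e|]$. Now sum over $\gamma$.

There are invariant partitions $\mathcal S_m$, independent of any previously given random objects, whose classes $S_e$ satisfy
$$\mathbb P(K\subset S_e)\to1\quad(m\to\infty)\qquad\text{for every finite }K.\tag{5}$$
This is the well-known minimal-label construction. Give the elements of $\Gamma$ independent uniform labels in $[0,1]$, and fix a Følner sequence $(J_m)$. Put $x$ and $y$ in the same class if the smallest labels of $xJ_m^{-1}$ and $yJ_m^{-1}$ occur at the same element. Each class lies in a translate of $J_m$, and
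$$\mathbb P(k\in S_e)=\frac{|J_mk^{-1}\cap J_m|}{|J_mk^{-1}\cup J_m|}\to1.$$

## 3. An ergodic theorem for set functions

Put $\partial_KI=\{\gamma\in I:\gamma K\not\subset I\}$. Let $f(I,\omega)$ be measurable and almost surely finite, with $f(\gamma I,\gamma\omega)=f(I,\omega)$. For $a\in(-\infty,\infty]$ consider two conditions.

**(L)** For every real $b<a$ there are a finite $K\ni e$ and $h,w\in L^1(\Omega)$, with $w\ge0$ and $\mathbb Eh\ge b$, such that almost surely, for all finite $I$,
$$f(I,\omega)\ge\ell(I,\omega):=\sum_{\gamma\in I}h(\gamma^{-1}\omega)-\sum_{\gamma\in\partial_KI}w(\gamma^{-1}\omega).$$

**(P)** For every invariant partition, $\mathbb E[f(T_e,\omega)/|T_e|]\le a$.

**Proposition 2.**

(a) *Under (L), $\liminf_j f(I_j)/|I_j|\ge a$ almost surely along every tempered Følner sequence.*

(b) *Under (L) and (P), $f(I_j)/|I_j|\to a$ almost surely along every packable tempered Følner sequence.*

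(c) *Given countably many pairs $(f_i,a_i)$ satisfying (L) and (P), there is an admissible sequence along which $f_i(I_j)/|I_j|\to a_i$ almost surely for all $i$.*

The proof of (b) subtracts an additive process, as in [AK], and adapts the random selection of [Li] so that the selected sets are exactly disjoint. For other subadditive and almost additive theorems on amenable groups, see [DGZ, Pog].

*Proof.* (a) For every $M>0$,
$$\sum_{\gamma\in\partial_KI_j}w(\gamma^{-1}\omega)\le M|\partial_KI_j|+\sum_{\gamma\in I_j}(w-M)_+(\gamma^{-1}\omega).$$
By (1) and the Følner property, the left side is almost surely $o(|I_j|)$. Hence
$$\ell(I_j)/|I_j|\to\mathbb Eh\quad\text{a.s.}\tag{6}$$
Letting $b\uparrow a$ proves (a). In (b) and (c) we may therefore assume that $a$ and the $a_i$ are finite.

Given $\varepsilon>0$, take data as in (L), and subtract a constant from $h$ so that $\mathbb Eh=a-\varepsilon$. Put $d=f-\ell\ge0$. By (4),
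$$\mathbb E[\ell(T_e)/|T_e|]=\mathbb Eh-\mathbb E[w\,1_{\{K\not\subset T_e\}}].$$
So (P) gives, for every invariant partition,
$$\mathbb E\big[d(T_e)/|T_e|\big]\le\varepsilon+\mathbb E\big[w\,1_{\{K\not\subset T_e\}}\big].\tag{7}$$

(b) Fix $t>0$. Choose $\eta>0$ such that the integral of $w$ over any event of probability at most $2\eta$, in any extension, is at most $\varepsilon$.

The elements $\gamma$ for which $\gamma I_j$ meets $K$ without containing it form the set $\bigcup_{k\in K}kI_j^{-1}\setminus\bigcap_{k\in K}kI_j^{-1}$. Choose $j_0$ such that this set has at most $\eta|I_j|$ elements for all $j\ge j_0$. Fix $j_1\ge j_0$ and put
$$B_j=\{\omega:d(I_j,\omega)>t|I_j|\},\qquad B=\bigcup_{j=j_0}^{j_1}B_j .$$

*Selection.* Take the random sets $A_j$ independent of each other and of $\omega$. Proceed from $j=j_1$ down to $j=j_0$. Call $\gamma$ *$j$-eligible* if $\gamma^{-1}\omega\in B_j$ and $\gamma I_j$ misses all tiles selected at higher levels. If $\gamma$ is $j$-eligible and belongs to $A_j$, call it *$j$-selected* and select the tile $\gamma I_j$.

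This procedure is equivariant, and the selected tiles are disjoint. Let $Y$ be their union, and let $p_j$ be the probability that $e$ is $j$-selected. Then
$$p:=\mathbb P(e\in Y)=\sum_jp_j|I_j|\le1.$$
Eligibility at level $j$ is independent of $A_j$, so $\mathbb P(e\text{ is $j$-eligible})\le p_j|I_j|/\delta$.

If $\omega\in B_j$ and $e$ is not $j$-eligible, then for some $k>j$ an element of $I_jI_k^{-1}$ is $k$-selected. By temperedness,
$$\mathbb P(B)\le\sum_j\frac{p_j|I_j|}\delta+\sum_kp_k\Big|\bigcup_{j<k}I_jI_k^{-1}\Big|\le(\delta^{-1}+\beta)\,p.\tag{8}$$

*Bounding $p$.* Take an independent $\mathcal S_m$ with $\mathbb P(K\not\subset S_e)\le\eta$. Let $\mathcal T$ consist of the selected tiles and the nonempty sets $S\setminus Y$, $S\in\mathcal S_m$.

If $K\not\subset T_e$, then either $K\not\subset S_e$, or some selected tile meets $K$ without containing it. The latter has probability at most $\sum_j\eta|I_j|p_j\le\eta$. So the right side of (7) is at most $2\varepsilon$. On $\{e\in Y\}$ we have $d(T_e)>t|T_e|$, and $d\ge0$ everywhere. Hence $tp\le2\varepsilon$.

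Insert this in (8) and let $j_1\to\infty$:
$$\mathbb P\Big(\bigcup_{j\ge j_0}B_j\Big)\le\frac{2\varepsilon(\delta^{-1}+\beta)}t .$$
By (6), the event $\{\limsup_j f(I_j)/|I_j|>a+t\}$ lies in this union up to a null set. This event does not depend on $\varepsilon$, so it is null. Together with (a), this proves (b).

(c) Enumerate $\Gamma=\{\gamma_1,\gamma_2,\dots\}$ and put $I_0=\{e\}$. Given $I_{r-1}$, let
$$K'=I_{r-1}\cup I_{r-1}^{-1}\cup\{\gamma_1,\dots,\gamma_r\}.$$
For $i\le r$ take $\ell_i,d_i$ as above with $\varepsilon=2^{-r}/(4r)$. For deterministic $I$ put $\Phi(I)=\sum_{i\le r}\mathbb E\,d_i(I)/|I|$.

Apply (7) to $\mathcal S_m$, which is independent of $\omega$. For large $m$ we get $\mathbb E\,\Phi(S_e)\le2r\varepsilon$, so $\Phi(S_e)\le2^{-r}$ with probability at least $1/2$. By (4) and (5), for every finite $K$,
$$\mathbb E\big[|\partial_KS_e|/|S_e|\big]=\mathbb P(K\not\subset S_e)\to0 .$$
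Among the values of the sets $S_e$ we can therefore choose a Følner sequence $(J_k)$ with $J_k\supset K'$ and $\Phi(J_k)\le2^{-r}$.

By the mean ergodic theorem, $\ell_i(J_k)/|J_k|\to a_i-\varepsilon$ in $L^1$. Taking $I_r=J_k$ with $k$ large, we obtain
$$|I_rK'|\le(1+2^{-r})|I_r|,\qquad \big\|f_i(I_r)/|I_r|-a_i\big\|_{L^1}\le2^{1-r}\quad(i\le r).$$
The sequence $(I_r)$ is admissible. The errors are summable, so convergence is almost sure. $\square$

## 4. Local bounds and the proof of Theorem A

All counting functions vanish for $\lambda<0$. Fix $\lambda\ge0$, and write $E_<=1_{(-\infty,\lambda)}(H)$ and $E_\le=1_{(-\infty,\lambda]}(H)$. We apply Proposition 2 in four cases, assuming (B) in the last two.

| case | $P_I$ | $P$ | $f(I)$ | $a$ |
|---|---|---|---|---|
| ${\rm D}_<$ | $1_{(-\infty,\lambda)}(H_I^{\rm D})$ | $E_<$ | $\operatorname{rank}P_I$ | $\tau(P)$ |
| ${\rm D}_\le$ | $1_{(-\infty,\lambda]}(H_I^{\rm D})$ | $E_<+Z_\lambda$ | $\operatorname{rank}P_I$ | $\tau(P)$ |
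| ${\rm N}_<$ | $1_{(-\infty,\lambda)}(H_I^{\rm N})$ | $E_\le-Z_\lambda$ | $-\operatorname{rank}P_I$ | $-\tau(P)$ |
| ${\rm N}_\le$ | $1_{(-\infty,\lambda]}(H_I^{\rm N})$ | $E_\le$ | $-\operatorname{rank}P_I$ | $-\tau(P)$ |

We begin with an invariant version of Pólya's tiling argument [Pó].

**Lemma 3.** *Under (H) alone, every invariant partition satisfies*
$$\mathbb E\frac{\nu^{\rm D}_<(T_e,\lambda)}{|T_e|}\le N(\lambda),\qquad \overline N(\lambda)\le\mathbb E\frac{\nu^{\rm N}_\le(T_e,\lambda)}{|T_e|}.$$

*Proof.* Let $H^\sharp_{\mathcal T}=\bigoplus_{T\in\mathcal T}H_T^\sharp$, acting in $L^2(X)$. By (4), the two expectations equal $\tau(1_{(-\infty,\lambda)}(H^{\rm D}_{\mathcal T}))$ and $\tau(1_{(-\infty,\lambda]}(H^{\rm N}_{\mathcal T}))$.

The form of $H$ extends that of $H^{\rm D}_{\mathcal T}$. A nonzero $u\in\operatorname{ran}1_{(-\infty,\lambda)}(H^{\rm D}_{\mathcal T})$ has $q(u)<\lambda\|u\|^2$, so $E_<u\ne0$.

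Likewise, the form of $H^{\rm N}_{\mathcal T}$ extends that of $H$. A nonzero $u\in\operatorname{ran}E_\le$ has $q(u)\le\lambda\|u\|^2$, so $1_{(-\infty,\lambda]}(H^{\rm N}_{\mathcal T})u\ne0$. Now apply Lemma 1. $\square$

The partition into singletons shows that (B)(i) makes $\overline N$ finite everywhere. In particular, $a$ is finite in the Neumann cases.

Write $\liminf_{J\uparrow\Gamma}$ for $\sup_K\inf_{J\supset K}$, taken over finite sets, and define $\limsup_{J\uparrow\Gamma}$ similarly.

**Lemma 4.** *Almost surely, for every $\psi\in L^2(X)$,*
$$\liminf_{J\uparrow\Gamma}\langle\psi,P_J\psi\rangle\ge\langle\psi,P\psi\rangle\quad\text{in the Dirichlet cases},$$
$$\limsup_{J\uparrow\Gamma}\langle\psi,P_J\psi\rangle\le\langle\psi,P\psi\rangle\quad\text{in the Neumann cases}.$$

*Proof.* As $\Gamma$ is countable, it suffices to consider sequences $(J_k)$ that eventually contain each finite set. Put $R_k^\sharp=(H^\sharp_{J_k}+1)^{-1}\oplus0$ and $R=(H+1)^{-1}$.

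The vector $R_k^{\rm D}\psi$ is the projection of $R\psi$ onto $Q^{\rm D}(D(J_k))$ in the scalar product $q+\langle\cdot,\cdot\rangle$. These subspaces eventually contain each element of $C_c^\infty(X)$. Hence $R_k^{\rm D}\to R$ strongly.

Next, $u_k=R_k^{\rm N}\psi$ satisfies $q(u_k)+\|u_k\|^2\le\|\psi\|^2$ on $D(J_k)$. Suppose a subsequence converges weakly in $L^2$ to $u$. It then converges weakly in $Q^{\rm N}(U)$ for every relatively compact open $U$. So $u\in Q^{\rm N}(X)$, and
$$q(u,\varphi)+\langle u,\varphi\rangle=\langle\psi,\varphi\rangle\qquad(\varphi\in C_c^\infty(X)).$$
By (B)(ii), $u=R\psi$. Thus $R_k^{\rm N}-R_k^{\rm D}\to0$ weakly. Since $0\le R_k^{\rm N}-R_k^{\rm D}\le1$, the convergence is strong.

Consequently the spectral measures of $\psi$ for $R_k^\sharp$ converge weakly on $[0,1]$ to the one for $R$. The portmanteau theorem, applied to the relatively open set $((1+\lambda)^{-1},1]$ and the closed set $[(1+\lambda)^{-1},1]$, gives the cases ${\rm D}_<$ and ${\rm N}_\le$.

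By §2.1, $1_{\{\lambda\}}(H_J^\sharp)\ge Z_{\lambda,I}$ whenever $J\supset IK_0$. Since $Z_{\lambda,I}\uparrow Z_\lambda$, the other two cases follow. $\square$

**Lemma 5.** *Condition (L) holds in all four cases.*

*Proof. Dirichlet cases.* Put $h_K=\inf_{J\supset K}\operatorname{tr}(\chi P_J\chi)$. By Lemma 4 and Fatou's lemma, $h_K$ increases as $K\uparrow\Gamma$ to a limit that is at least $\operatorname{tr}(\chi P\chi)$. Given $b<a$, monotone convergence yields $K$ and $M$ such that $h=\min(h_K,M)$ has $\mathbb Eh\ge b$.

We have $\operatorname{rank}P_I=\sum_{\gamma\in I}\operatorname{tr}(\chi_\gamma P_I\chi_\gamma)$. All terms are nonnegative. By equivariance, a term with $\gamma K\subset I$ is at least $h(\gamma^{-1}\omega)$. So (L) holds with $w=M$.

*Neumann cases.* Take $M>\lambda$. Put $\Pi_\gamma=1_{(-\infty,M]}(H^{\rm N}_{\{\gamma\}})$ and $\alpha=(1-\lambda/M)^{-1}$. The spectral theorem on each cell gives
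$$\|u\|^2\le\sum_{\gamma\in I}\|\Pi_\gamma u\|^2+q(u)/M\qquad\big(u\in Q^{\rm N}(D(I))\big).$$
On $\operatorname{ran}P_I$ we have $q(u)\le\lambda\|u\|^2$. Summing over finite orthonormal systems in this space yields
$$\operatorname{rank}P_I\le\alpha\sum_{\gamma\in I}\operatorname{tr}(\Pi_\gamma P_I\Pi_\gamma)<\infty\quad\text{a.s.}\tag{9}$$

Let $s_K=\sup_{J\supset K}\operatorname{tr}(\Pi_eP_J\Pi_e)$. It is bounded by the integrable function $\operatorname{rank}\Pi_e$. By Lemma 4, $s_K$ decreases to a limit that is at most $\operatorname{tr}(\Pi_eP\Pi_e)\le\operatorname{tr}(\chi P\chi)$.

By (9) and equivariance, the inequality in (L) holds with $h=-\alpha s_K$ and $w=\alpha\operatorname{rank}\Pi_e$. Choosing first $M$ and then $K$ large gives $\mathbb Eh\ge b$, by dominated convergence. $\square$

**Proof of Theorem A.** Put $n_j(s)=\nu^{\rm D}_<(I_j,s)/|I_j|$. By Lemma 5 and Proposition 2(a), almost surely
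$$\liminf_jn_j(s)\ge N(s)\tag{10}$$
for all rational $s$. Monotonicity and left-continuity of $N$ extend (10) to all real $s$.

For the upper bound we use Berezin's convexity argument [Be]. Let $\mu>0$ be rational with $N(\mu)<\infty$. Let $u_i$ be an orthonormal eigenbasis of $H_I^{\rm D}$, with eigenvalues $\lambda_i$. Since $u_i\in Q^{\rm D}(X)$,
$$(\mu-\lambda_i)_+=(\mu-q(u_i))_+\le\langle u_i,(\mu-H)_+u_i\rangle .$$
Summing over $i$ gives
$$\int_0^\mu\nu^{\rm D}_<(I,s)\,ds\le\sum_{\gamma\in I}\operatorname{tr}\big(\chi_\gamma(\mu-H)_+\chi_\gamma\big).$$
The terms on the right are translates of one function with expectation $\int_0^\mu N<\infty$. By (1), almost surely $\limsup_j\int_0^\mu n_j\le\int_0^\mu N$ for all such $\mu$.

Let $0\le\lambda<\mu$. Fatou's lemma and (10) give $\liminf_j\int_0^\lambda n_j\ge\int_0^\lambda N$. Therefore
$$(\mu-\lambda)\limsup_j\frac{\nu^{\rm D}_\le(I_j,\lambda)}{|I_j|}\le\limsup_j\int_\lambda^\mu n_j\le\int_\lambda^\mu N\le(\mu-\lambda)N(\mu).$$
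If $N(\lambda+)<\infty$, let $\mu\downarrow\lambda$. Otherwise there is nothing to prove.

Under (B), the Neumann lower bound follows from $\nu^{\rm N}_<\ge\nu^{\rm D}_<$. Lemma 5 and Proposition 2(a) give $\limsup_j\nu^{\rm N}_\le(I_j,\mu)/|I_j|\le\overline N(\mu)$ for all rational $\mu$, almost surely. Again let $\mu\downarrow\lambda$. $\square$

## 5. Proofs of Theorem B and Corollary C

**Lemma 6.** *Condition (P) holds in all four cases.*

*Proof.* The cases ${\rm D}_<$ and ${\rm N}_\le$ are Lemma 3. For the other two we omit $\lambda$ from the counting functions.

Given $\mathcal T$, take $\mathcal S_m$ independent of $(\omega,\mathcal T)$. For each $S\in\mathcal S_m$, merge all classes of $\mathcal T$ contained in $S$ into one set. Leave the other classes of $\mathcal T$ unchanged. This gives a coarser invariant partition $\mathcal U$.

Call $T\in\mathcal T$ *inner* if $TK_0$ lies in the class $U\in\mathcal U$ containing $T$, and *outer* otherwise. For inner $T$, the set $\overline{D(T)}$ is a compact subset of $D(U)$. The class $T_e$ is inner as soon as $S_e$ contains the finitely many classes that meet $T_eK_0$. So by (5),
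$$\mathbb P(T_e\text{ is inner}\mid\omega,\mathcal T)\to1\qquad(m\to\infty).\tag{11}$$

Put $z(U)=\operatorname{tr}(\chi_UZ_\lambda\chi_U)$. By §2.1, the space of Dirichlet or Neumann eigenfunctions with eigenvalue $\lambda$ and compact support in $D(U)$ has dimension at most $z(U)$. By (4), $\mathbb E[z(U_e)/|U_e|]=\kappa(\lambda)$.

*Case ${\rm D}_\le$.* Let $W$ be the direct sum of the spaces $\operatorname{ran}1_{(-\infty,\lambda]}(H^{\rm D}_T)$ over the inner classes $T\subset U$. Each $u\in W$ has compact support in $D(U)$ and satisfies $q(u)\le\lambda\|u\|^2$. If also $1_{(-\infty,\lambda)}(H^{\rm D}_U)u=0$, the spectral theorem forces $H^{\rm D}_Uu=\lambda u$. Hence
$$\sum_{T\subset U\text{ inner}}\nu^{\rm D}_\le(T)\le\nu^{\rm D}_<(U)+z(U).$$
Take $U=U_e$ and divide by $|U_e|$. Applying (4) and Lemma 3 to $\mathcal U$ gives
$$\mathbb E\Big[\frac{\nu^{\rm D}_\le(T_e)}{|T_e|}1_{\{T_e\text{ inner}\}}\Big]\le N(\lambda)+\kappa(\lambda).$$
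Now (11) and Fatou's lemma give (P).

*Case ${\rm N}_<$.* Let $u\in\operatorname{ran}1_{(-\infty,\lambda]}(H^{\rm N}_U)$. Impose the following linear conditions for the classes $T\subset U$:
$$1_{(-\infty,\lambda)}(H^{\rm N}_T)u=0\ \ (T\text{ inner}),\qquad 1_{(-\infty,\lambda]}(H^{\rm N}_T)u=0\ \ (T\text{ outer}).$$
Then each $D(T)$ contributes a nonnegative amount to $q(u)-\lambda\|u\|^2$. For outer $T$, the contribution is positive unless $u=0$ on $D(T)$.

But $q(u)\le\lambda\|u\|^2$. So $u$ vanishes on $D(T)$ for all outer $T$, and $q(u)=\lambda\|u\|^2$. Thus $u\in\ker(H^{\rm N}_U-\lambda)$, and $u$ has compact support in $D(U)$. Counting the conditions, we get
$$\nu^{\rm N}_\le(U)\le\sum_{T\subset U}\nu^{\rm N}_<(T)+\sum_{T\subset U\text{ outer}}\nu^{\rm N}_\le(T)+z(U).$$
As before, (4) and Lemma 3 give
$$\overline N(\lambda)\le\mathbb E\frac{\nu^{\rm N}_<(T_e)}{|T_e|}+\mathbb E\Big[\frac{\nu^{\rm N}_\le(T_e)}{|T_e|}1_{\{T_e\text{ outer}\}}\Big]+\kappa(\lambda).$$
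Neumann bracketing gives $\nu^{\rm N}_\le(T)\le\sum_{\gamma\in T}\nu^{\rm N}_\le(\{\gamma\})$. So $\nu^{\rm N}_\le(T_e)/|T_e|$ is integrable, by (4) and (B)(i). By (11) the middle term tends to zero, which proves (P). $\square$

**Proof of Theorem B.** Along any tempered Følner sequence, Theorem A gives (2), and (3) under (B), simultaneously at all $\lambda$ with $N(\lambda)=N(\lambda+)$. The remaining energies form a countable deterministic set. At each of them, Lemmas 5 and 6 verify (L) and (P). Proposition 2(b) now gives the first assertion, and Proposition 2(c) gives the second. $\square$

**Proof of Corollary C.** Let $n_j$ be as in §4. For $\lambda<\Lambda$ put $\zeta(\lambda)=\overline N(\lambda)-N(\lambda)-\kappa(\lambda)$, and let $\zeta^*=\sup_{\lambda<\Lambda}\zeta(\lambda)$. By (2),
$$n_j(\lambda+)\to N(\lambda+)-\zeta(\lambda)\qquad(\lambda<\Lambda).$$
So the lower limit of the supremum in the corollary is at least $\zeta^*$.

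Conversely, choose $0=s_0<\dots<s_k=\Lambda$ with $N(s_{i+1})-N(s_i+)\le\varepsilon$. For $\lambda\in(s_i,s_{i+1}]$,
$$n_j(s_i+)-N(s_i+)-\varepsilon\le n_j(\lambda)-N(\lambda)\le n_j(s_{i+1})-N(s_{i+1})+\varepsilon .$$
So the upper limit is at most $\zeta^*+\varepsilon$.

Next, $\zeta(\lambda)=\tau(1_{\{\lambda\}}(H)-Z_\lambda)$. By equivariance, this vanishes exactly when $1_{\{\lambda\}}(H)=Z_\lambda$ almost surely.

Finally, let the metric be smooth and the potential locally bounded. By unique continuation [Ar], an eigenfunction that vanishes on a nonempty open subset of the connected manifold $X$ is zero. As $X$ is noncompact, $\kappa=0$. $\square$

## 6. Proof of Theorem D

We first build a box that has few low eigenvalues in total, although each of many overlapping subdomains has almost as many. The use of complete graphs and conformal shrinking follows Colin de Verdière [CdV].

**Lemma 7.** *Let $B\subset\mathbb R^3$ be an open box and $M\in\mathbb N$. Let $O_1,\dots,O_m\subset B$, with $m\ge2$, be connected open sets that intersect pairwise. There is a smooth $c:\overline B\to(0,1]$, equal to $1$ near $\partial B$, such that for the metric $c^2g_{\rm Eucl}$:*

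1. *the Neumann Laplacian on $B$ has at most $M+1$ eigenvalues $\le1$;*
2. *the Dirichlet Laplacian on each $O_x$ has at least $M$ eigenvalues $<1$.*

*Proof.* For such a metric, $q(u)=\int c|\nabla u|^2$ and $\|u\|^2=\int c^3u^2$.

*Step 1: geometry.* Choose a vertex in each $O_x$. Join the vertices $x$ and $y$ by a polygonal arc that runs first in $O_x$, then along a short straight segment in $O_x\cap O_y$, and then in $O_y$. Do this $M$ times. By general position in $\mathbb R^3$, we may assume that the result is $M$ disjoint embedded copies of the complete graph on $m$ vertices.

Thicken the graphs, using straight square prisms along the middle segments. The $k$-th thickened graph $A^k$ then consists of:

- connected Lipschitz domains $G_x^k$ with disjoint closures $\overline{G_x^k}\subset O_x$;
- disjoint closed cubes $C^k_{xy}\subset O_x\cap O_y$, one for each unordered pair $\{x,y\}$, of a common side length $s$.

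The cube $C^k_{xy}$ meets $\overline{G_x^k}$ in one face and $\overline{G_y^k}$ in the opposite face. There are no other contacts. Constants $C$ below depend only on this geometry and on the sets $B,O_x$.

Put $\theta=(m-\frac12)^{-1}$. For small $\sigma>0$ and much smaller $\varepsilon>0$, define a piecewise constant function $c$, with $\varepsilon\le c\le1$, by
$$c=(\sigma/|G^k_x|)^{1/3}\ \text{ on }G^k_x,\qquad c=\theta\sigma/s\ \text{ on the cubes},\qquad c=\varepsilon\ \text{ elsewhere}.$$

*Step 2: the Neumann bound.* Let $\bar u^k_x$ be the Euclidean mean of $u$ on $G^k_x$. Let $\mathcal V\subset H^1(B)$ be defined by the $M+1$ linear conditions
$$\int_Bu=0,\qquad\sum_x\bar u^k_x=0\quad(k=1,\dots,M).$$
Fix $u\in\mathcal V$ and $k$. Drop the index $k$ and put $\mathcal E=\sigma^{-1}\int_Ac|\nabla u|^2$. Then
$$\int_{G_x}|\nabla u|^2\le C\sigma^{2/3}\mathcal E,\qquad\int_{C_{xy}}|\nabla u|^2\le C\mathcal E.$$
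By the Poincaré and trace inequalities, the mean of $|u-\bar u_x|^2$ over $G_x$, and over each cube face adjacent to $G_x$, is at most $C\sigma^{2/3}\mathcal E$.

Let $\Delta_{xy}$ be the difference of the means of $u$ over the two attached faces of $C_{xy}$. The Cauchy–Schwarz inequality gives $\int_{C_{xy}}|\nabla u|^2\ge s\Delta_{xy}^2$. Hence $\theta\sum_{x<y}\Delta_{xy}^2\le\mathcal E$. Since $\sum_x\bar u_x=0$,
$$m\sum_x\bar u_x^2=\sum_{x<y}(\bar u_x-\bar u_y)^2\le(\theta^{-1}+C\sigma^{1/3})\,\mathcal E .$$
In particular, the integral of $u^2$ over each attached face is at most $C\mathcal E$, and hence so is its integral over each cube. As $c^3\le C\sigma^3$ on the cubes,
$$\sigma^{-1}\int_Ac^3u^2\le\sum_x\bar u_x^2+C\sigma^{2/3}\mathcal E\le\Big(1-\frac1{2m}+C\sigma^{1/3}\Big)\mathcal E .$$
Fix $\sigma$ so that the last bracket is at most $1-\frac1{3m}$.

The complement of $\bigcup_kA^k$ contributes at most $\varepsilon^3\int_Bu^2\le C\varepsilon^2q(u)$ to $\|u\|^2$. Here we used Poincaré's inequality on $B$ and $c\ge\varepsilon$. So for small $\varepsilon$,
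$$\|u\|^2\le\Big(1-\frac1{4m}\Big)q(u)\qquad(u\in\mathcal V).\tag{12}$$

*Step 3: the Dirichlet bound.* Define $\varphi_x^k$ on $\bigcup_lA^l$ as follows. It equals $1$ on $G_x^k$, decreases affinely from $1$ to $0$ across each $C^k_{xy}$, and vanishes elsewhere. This function is Lipschitz, and its support has compact closure in $O_x$. Extend it to a Lipschitz function with compact support in $O_x$, independently of $\varepsilon$.

For $u=\sum_k\alpha_k\varphi_x^k$ we have
$$q(u)\le\big(\theta(m-1)\sigma+C\varepsilon\big)|\alpha|^2,\qquad\|u\|^2\ge\sigma|\alpha|^2.\tag{13}$$
Since $\theta(m-1)<1$, we can fix $\varepsilon$ so that (12) holds and the bracket in (13) is less than $\sigma$.

*Step 4: smoothing.* Let $0\le\rho\le1$ be smooth and equal to $1$ near $\partial B$ and near the boundaries of all the pieces. Its support can be chosen with arbitrarily small measure $\eta$. The function $c'=(1-\rho)c+\rho$ is smooth, equals $1$ near $\partial B$, and satisfies $c\le c'\le1$.

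Replacing $c$ by $c'$ decreases neither $q$ nor $\|\cdot\|^2$. On $\mathcal V$, the Hölder and Sobolev–Poincaré inequalities show that $\|u\|^2$ grows by at most
$$\eta^{2/3}\|u\|^2_{L^6(B)}\le C\eta^{2/3}\varepsilon^{-1}q(u).$$
In (13), $q(u)$ grows by at most $C\eta|\alpha|^2$.

So for small $\eta$ the new Rayleigh quotient exceeds $1$ on $\mathcal V\setminus\{0\}$, and it is less than $1$ on an $M$-dimensional subspace of each $H_0^1(O_x)$. The min–max principle proves both assertions for $c'$. $\square$

**The metric.** Define
$$t_1=4,\qquad L_j=4^jt_j,\qquad t_{j+1}=2L_j,\qquad M_j=8^jt_j^3 .$$
The $t_j$ are strictly increasing powers of $2$. In the box $B_j=(0,L_j)^2\times(0,1)$ consider the crosses
$$O_{a,b}=\{x\in B_j:\ at_j<x_1<(a+1)t_j\ \text{ or }\ bt_j<x_2<(b+1)t_j\},$$
for integers $0\le a,b<4^j$. They are connected and intersect pairwise. Let $c_j$ be given by Lemma 7 with $M=M_j$.

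Let $\Omega=\mathbb Z_2^3$, where $\mathbb Z_2$ denotes the $2$-adic integers, with Haar measure. The dense subgroup $\mathbb Z^3$ acts ergodically by translation.

For $k\in\mathbb Z$, say that the slab $\mathbb R^2\times[k,k+1]$ has *type $j$* if $k-\omega_3\equiv t_j/2\pmod{t_j}$. A slab has at most one type, because the type fixes the $2$-adic valuation of $k-\omega_3$. Tile each slab of type $j$ by the boxes $B_j+(p_1,p_2,k)$ with $p_i\equiv\omega_i\pmod{L_j}$. Let $c_\omega$ be the translate of $c_j$ on each such box, and $1$ elsewhere.

Then $g_\omega=c_\omega^2g_{\rm Eucl}$ is smooth and satisfies (H). It is also complete. Indeed, every second slab is Euclidean, so a path of finite length meets only finitely many slabs, and on each slab $c_\omega$ has a positive lower bound.

**The bound on $\overline N(1)$.** The boxes and the remaining unit cubes define an invariant partition. A Euclidean unit cube has exactly one Neumann eigenvalue $\le1$. The cell $F$ lies in a slab of type $j$ with probability $1/t_j$. By Lemmas 3 and 7,
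$$\overline N(1)\le1+\sum_{j\ge1}\frac{M_j+1}{t_jL_j^2}\le1+2\sum_{j\ge1}\frac{8^j}{16^j}=3 .$$

**The sequence.** Let $I_j$ index the unit cubes of the thick cross
$$\Sigma_j=\Big(\big([-L_j,L_j]\times[-t_j,t_j]\big)\cup\big([-t_j,t_j]\times[-L_j,L_j]\big)\Big)\times[-t_j,t_j].$$
Then $|I_j|\le16\cdot4^jt_j^3$. The sequence is Følner, because $\Sigma_j$ is tiled by cubes of side $t_j\to\infty$. It is increasing. Moreover $\Sigma_{j+1}+[-L_j,L_j]^3\subset2\Sigma_{j+1}$, so the difference set satisfies $|I_{j+1}-I_j|\le8|I_{j+1}|$. Hence the sequence is admissible.

For every $\omega$ there is a slab of type $j$ with $0\le k<t_j$. The unit cube with lower corner $(0,0,k)$ lies in one box of this slab, and in the central square of one cross of that box. The interior of $\Sigma_j$ contains this whole cross. By domain monotonicity and Lemma 7,
$$\frac{\nu^{\rm D}_<(I_j,1)}{|I_j|}\ge\frac{M_j}{16\cdot4^jt_j^3}=\frac{2^j}{16}\to\infty.\qquad\square$$

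## References

[AK] M. Akcoglu, U. Krengel, Ergodic theorems for superadditive processes, *J. Reine Angew. Math.* 323 (1981).

[Ar] N. Aronszajn, A unique continuation theorem for solutions of elliptic partial differential equations or inequalities of second order, *J. Math. Pures Appl.* 36 (1957).

[AS] T. Adachi, T. Sunada, Density of states in spectral geometry, *Comment. Math. Helv.* 68 (1993).

[Be] F. Berezin, Covariant and contravariant symbols of operators, *Math. USSR Izv.* 6 (1972).

[BLPS] I. Benjamini, R. Lyons, Y. Peres, O. Schramm, Group-invariant percolation on graphs, *Geom. Funct. Anal.* 9 (1999).

[CdV] Y. Colin de Verdière, Construction de laplaciens dont une partie finie du spectre est donnée, *Ann. Sci. École Norm. Sup.* 20 (1987).

[DGZ] A. Dooley, V. Golodets, G. Zhang, Sub-additive ergodic theorems for countable amenable groups, arXiv:1310.1198.

[DIM] S. Doi, A. Iwatsuka, T. Mine, The uniqueness of the integrated density of states for the Schrödinger operators with magnetic fields, *Math. Z.* 237 (2001).

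[DM] J. Dodziuk, V. Mathai, Approximating $L^2$ invariants of amenable covering spaces: a heat kernel approach, arXiv:dg-ga/9609002.

[HLMW] T. Hupfer, H. Leschke, P. Müller, S. Warzel, Existence and uniqueness of the integrated density of states for Schrödinger operators with magnetic fields and unbounded random potentials, arXiv:math-ph/0010013.

[HM] E.-M. Hekkelman, E. McDonald, A general Dixmier trace formula for the density of states on open manifolds, arXiv:2304.13272.

[KM] W. Kirsch, F. Martinelli, On the density of states of Schrödinger operators with a random potential, *J. Phys. A* 15 (1982).

[KOS] T. Kobayashi, K. Ono, T. Sunada, Periodic Schrödinger operators on a manifold, *Forum Math.* 1 (1989).

[Li] E. Lindenstrauss, Pointwise theorems for amenable groups, *Invent. Math.* 146 (2001).

[LPPV] D. Lenz, N. Peyerimhoff, O. Post, I. Veselić, Continuity properties of the integrated density of states on manifolds, *Japan. J. Math.* 3 (2008).

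[LPV] D. Lenz, N. Peyerimhoff, I. Veselić, Integrated density of states for random metrics on manifolds, arXiv:math-ph/0212058.

[LV] D. Lenz, I. Veselić, Hamiltonians on discrete structures: jumps of the integrated density of states and uniform convergence, arXiv:0709.2836.

[Pog] F. Pogorzelski, Almost-additive ergodic theorems for amenable groups, arXiv:1211.2089.

[Pó] G. Pólya, On the eigenvalues of vibrating membranes, *Proc. London Math. Soc.* 11 (1961).

[PV] N. Peyerimhoff, I. Veselić, Integrated density of states for ergodic random Schrödinger operators on manifolds, *Geom. Dedicata* 91 (2002).

[Ve] G. Veprev, Localization of eigenfunctions in amenable unimodular random networks, arXiv:2606.17187.

[We] B. Weiss, Monotileable amenable groups, *Amer. Math. Soc. Transl. Ser. 2* 202 (2001).
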